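\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\WD}{\textsc{WeightedDelivery}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Energy-efficient Delivery with Arbitrary Weights and Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \WD, $k$ mobile agents have to carry $m$ messages between given source-target pairs in an undirected graph with $n$ nodes, using as little total energy as possible. Each agent has its own starting position and its own energy consumption per unit distance (its weight $w_j$), and it can hold at most $\kappa$ messages at a time. For $\kappa=1$, B\"artschi et al.\ gave a $(4\max\frac{w_i}{w_j})$-approximation. Erlebach, Luo and Zhang recently removed the dependence on the weights, at the price of a larger constant.

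We give a $4$-approximation for $\kappa=1$ and arbitrary weights. Its output is also within a factor $2$ of the best non-preemptive schedule. We then show that, for \emph{every} capacity, the problem is no harder to approximate than its single-agent case, up to a constant factor: a $\rho$-approximation for one agent yields a $(12\rho+16)$-approximation for any number of agents with any weights. We obtain the ratio $O(\min\{\kappa,\log n\})$ in general, and the ratio $12$ for unbounded capacity.
\end{abstract}

\section{Introduction}

A fleet of delivery robots rarely consists of identical machines. Its operator therefore faces a trade-off that is absent from classical vehicle routing. A job can go to a wasteful robot that happens to be close, or to an economical one that first has to make a long trip. The trip may pay off only if many jobs share it, and if robots can carry several items at once, then even the cost of a job depends on which other jobs are done with it.

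B\"artschi, Chalopin, Das, Disser, Graf, Hackfeld and Penna~\cite{BCD} formalized this setting as \WD. Their approximation algorithm requires unit capacity, and it loses the ratio between the largest and the smallest rate of energy consumption. We remove the second restriction without changing their constant. We also remove the first one, as far as the single-agent problem allows.

\paragraph{Our Model.}
We use the model of~\cite{BCD}. The graph $G=(V,E)$ is undirected and connected, has $n$ nodes, and has rational edge lengths $l_e\ge0$. We write $d(u,v)$ for the distance between two nodes and $d(U,U')$ for the smallest distance between two node sets. Agent $j\in\{1,\dots,k\}$ starts at node $p_j$ and spends $w_jl_e$ energy whenever it traverses an edge $e$. The weights are rational, and we number the agents so that $0\le w_1\le\dots\le w_k$.

Each message $i\in M=\{1,\dots,m\}$ has to be brought from its source $s_i$ to its target $t_i\ne s_i$. An agent holds at most $\kappa$ messages at a time. It may leave a message at any node, where any agent can collect it later. The \emph{cost} of a schedule is the total energy spent, and $\OPT$ is the least cost of a schedule that delivers all messages. We call a schedule \emph{direct} (or non-preemptive) if the agents carry one message at a time and never drop a message before its target.

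Agents do not have to return to their starting positions. In our schedules they do, so our guarantees also hold when returning is mandatory.

\paragraph{Our Contribution.}
We give polynomial-time algorithms with the following guarantees for any number of agents and any weights.
\begin{itemize}
\item For $\kappa=1$, the ratio is $4$. Compared with the best direct schedule, it is $2$ (Theorem~\ref{thm:unit}).
\item For every $\kappa$, the ratio is $12\rho+16$, where $\rho$ is the ratio of any algorithm for a single agent of capacity $\kappa$. There are also the unconditional ratios $2\kappa+4$ and, for $\kappa\ge m$, the ratio $12$ (Theorem~\ref{thm:general}).
\end{itemize}
A single agent is a special case, so the reduction is best possible up to a constant factor for each capacity. Together with known single-agent results, it gives the ratio $O(\min\{\kappa,\log n\})$. One constant for all capacities is ruled out by a hardness result of G\o rtz~\cite{Gortz}.

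We follow the division of the problem into three subtasks proposed in~\cite{BCD}. In Section~\ref{sec:collab} we deal with \emph{Collaboration} and extract lower bounds from an optimal schedule.

In Section~\ref{sec:planning} we treat \emph{Planning}. Without looking at the agents, we group the messages into bundles and compute a route for each bundle. The routes are near-optimal for every subfamily of the bundles, which is what protects us against arbitrary weights.

In Section~\ref{sec:coord} we solve \emph{Coordination}. The key result is Theorem~\ref{thm:cover}: in a digraph with a monotone sequence of cost functions, one can find a cover by arborescences that costs no more than the best cover by walks.

In Section~\ref{sec:approx} we combine the three parts.

\paragraph{Related Work.}
Besides their $(4\max\frac{w_i}{w_j})$-approximation, B\"artschi et al.~\cite{BCD} showed that giving up collaboration costs at most a factor $2$, and that ratios below $367/366$ are NP-hard to achieve. B\"artschi, Graf and Penna~\cite{BGP} gave a $2$-approximation for a constant number of messages. Bil\`o et al.~\cite{Bilo} obtained the ratio $8$ for $k=O(\log n)$, and $O(k)$ and polylogarithmic ratios in general.

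The closest earlier result is the constant-factor approximation of Erlebach, Luo and Zhang~\cite{ELZ}, stated for drones of different speeds. Their analysis gives the ratio $6\beta$ against direct schedules and $18\beta$ against arbitrary ones, where $\beta\ge1$ is the ratio of their primal-dual algorithm for an auxiliary tree combination problem. They also use a bound that holds for every subfamily of their trees, a forerunner of our Definition~\ref{def:bundle}. All these algorithms are for $\kappa=1$. For larger capacities and heterogeneous agents, we know of no earlier guarantee beyond what one gets by ignoring the extra capacity.

For $k=1$, \WD{} is the preemptive dial-a-ride problem, up to a factor $2$ for the return trip. The algorithm of Charikar and Raghavachari~\cite{CR}, with the tree embeddings of~\cite{FRT}, approximates it within $O(\log n)$. G\o rtz~\cite{Gortz} showed that, for any $\varepsilon>0$, it has no $O(\log^{1/4-\varepsilon}n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{\mathrm{polylog}\,n})$.

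Our techniques have two origins. Section~\ref{sec:planning} uses the moat growing and pruning of Goemans and Williamson~\cite{GW}, in the spirit of prize-collecting clustering~\cite{BHM}. The new element is that the budget of a cluster is set by running a routing algorithm on its pruned tree. Theorem~\ref{thm:cover} extends the algorithm of Dezfuli, Friggstad, Post and Swamy~\cite{DFPS}, itself modeled on Edmonds' branching algorithm~\cite{Edmonds}, from one cost function with penalties to many cost functions. The idea of exploiting monotone costs through nested components is due to Rathinam, Ravi, Bae and Sundar~\cite{RRBS}, who used it for a $2$-approximation of the symmetric heterogeneous multi-depot TSP.

\section{Collaboration}\label{sec:collab}

In this section we separate the movements of a schedule from the agents that perform them. Both lemmas are essentially contained in~\cite[Theorems 5 and 7]{BCD}. We give short proofs of the versions that we need.

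A \emph{move} is a traversal of an edge in a given direction, together with a \emph{load} of at most $\kappa$ messages. A \emph{plan} is a finite sequence of moves with the following property: for every message $i$ that occurs in some load, the moves carrying $i$ form, in their order, a walk from $s_i$ to $t_i$. We say that the plan \emph{delivers} these messages. Consecutive moves of a plan may be far apart.

We also view a plan $K$ as a multigraph with one edge per move, and write $\ell(\cdot)$ for the total length of a plan or tree. Any union of components of $K$ is again a plan. It delivers those messages of $K$ whose sources it contains. For $M'\subseteq M$, let
\[
f(M')=\min\{\ell(K): K\text{ is a plan that delivers all of }M'\}.
\]

\begin{lemma}\label{lem:components}
There are connected plans $K_1,\dots,K_q$ and distinct agents $j(1),\dots,j(q)$ such that every message is delivered by exactly one of the plans, $K_h$ contains the node $p_{j(h)}$, and $\sum_h w_{j(h)}\ell(K_h)\le\OPT$.
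\end{lemma}

\begin{proof}
List the edge traversals of an optimal schedule in chronological order, and let $K_1,\dots,K_q$ be the components of the resulting plan. The walk of an agent lies in a single component. Let $j(h)$ be the lightest agent that moves in $K_h$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $K$ be a connected plan and $p$ one of its nodes. A single agent can deliver the messages of $K$ along a closed walk from $p$ of length at most $2\ell(K)$. If $\kappa=1$, it can do so with a direct schedule.
\end{lemma}

\begin{proof}
We claim that every connected sequence of moves has, from each of its nodes $p$, a closed walk with two properties. It uses each move once forwards and once backwards. Moreover, the forward use of a move leaving a node $u$ comes after the forward uses of all earlier moves entering $u$. Given such a walk, the agent carries the prescribed load on forward uses and nothing on backward uses. The moves of each message are then performed in the right order.

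We prove the claim by induction, starting from a single node without moves. Delete the last move $e=(u,v)$, keeping its endpoints. If the rest is connected, take its walk from $p$ and insert $u\to v\to u$ at the last visit to $u$. Otherwise there are two components $K_u\ni u$ and $K_v\ni v$.
\begin{itemize}
\item If $p\in K_u$, take the walk of $K_u$ from $p$. At its last visit to $u$, insert $e$ forwards, the walk of $K_v$ from $v$, and $e$ backwards.
\item If $p\in K_v$, take the walk of $K_v$ from $p$. At any visit to $v$, insert $e$ backwards, the walk of $K_u$ from $u$, and $e$ forwards.
\end{itemize}
In each case $e$ is used forwards after all earlier moves entering $u$, and the conditions for the other moves do not involve $e$.

Now let $\kappa=1$. Form a digraph with a forward and a backward arc for each move. The forward arcs that carry message $i$ form an $s_i$-$t_i$ walk, and these walks are arc-disjoint. Replace each of them by one arc $(s_i,t_i)$ of length $d(s_i,t_i)$. In-degrees still equal out-degrees, and the backward arcs keep the digraph weakly connected. An Euler tour from $p$ is the required direct schedule.
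\end{proof}

\section{Planning}\label{sec:planning}

We now decide which messages travel together, and along which routes. A bound on the total length of the routes would not be enough, because a tiny part of the instance may account for almost all the energy. We therefore ask for more.

\begin{definition}\label{def:bundle}
A \emph{bundle} $B$ consists of a nonempty set $M_B$ of messages, a node set $U_B$ containing their sources and targets, a number $C_B$, and a \emph{route} from every $u\in U_B$. This route is a closed walk from $u$ of length at most $C_B$ that visits all of $U_B$ and along which one agent delivers $M_B$.

A \emph{bundling} is a family $\cB$ of bundles whose message sets partition $M$. It is \emph{$\alpha$-hereditary} if
\[
\sum_{B\in\cB'}C_B\le\alpha\cdot f\Bigl(\bigcup_{B\in\cB'}M_B\Bigr)\qquad\text{for every }\cB'\subseteq\cB .
\]
\end{definition}

The \emph{trivial bundling} has one bundle for each message $i$, with $U_B=\{s_i,t_i\}$ and $C_B=2d(s_i,t_i)$. It is $2\kappa$-hereditary, since $\sum_{i\in M'}d(s_i,t_i)\le\kappa f(M')$ for all $M'\subseteq M$. The rest of this section proves the following theorem.

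\begin{theorem}\label{thm:bundling}
Given a polynomial-time $\rho$-approximation algorithm for a single agent of capacity $\kappa$, one can compute a $(12\rho+12)$-hereditary bundling in polynomial time. If $\kappa\ge m$, one can compute an $8$-hereditary bundling in polynomial time.
\end{theorem}

Here $\rho\ge1$ is a known rational bound, which may depend on $\kappa$, $n$ and $m$. We only call the given algorithm on the graph $G$ with subsets of the messages.

\subsection{Growing Moats}

Call a node set \emph{closed} if, for each message, it contains both endpoints or neither. Let $\delta(S)$ be the set of edges with exactly one endpoint in $S$.

We grow a forest $F\subseteq E$, which is initially empty. Every node set that is a component of $(V,F)$ at some time is a \emph{cluster}, so the clusters form a laminar family. A cluster $S$ is \emph{active} when it is created, and it has a variable $y_S$ that starts at $0$. The variables of all active components increase at unit speed, until one of the following events applies.
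\begin{description}
\item[Merge.] An edge $e$ joins two components, at least one of them active, and $\sum_{R:\,e\in\delta(R)}y_R=l_e$. We add $e$ to $F$, which creates a new active cluster.
\item[Death.] An active component $S$ is closed and satisfies $6\rho\,Y(S)\ge A(S)$, where $Y(S)$ and $A(S)$ are defined below. Then $S$ stops being active. We call it \emph{dead} from now on, even if it is later merged into a larger cluster.
\end{description}
Simultaneous events are handled one at a time. We stop when no component is active. By construction,
\begin{equation}\label{eq:packing}
\sum_{R:\,e\in\delta(R)}y_R\le l_e\quad\text{for all }e\in E,\text{ with equality for }e\in F.
\end{equation}

\paragraph{The Core of a Cluster.}
Let $S$ be a cluster. A subtree $T$ of the tree $F[S]$ is \emph{admissible} for $S$ if every node of $S$ outside $T$ lies in a dead cluster $D\subsetneq S$ that is disjoint from $T$.

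Every merge involves an active cluster, and that cluster never dies. Descending from $S$ through such clusters, we reach a node $b_S$ that lies in no dead cluster $D\subsetneq S$. Start with $T=\{b_S\}$. As long as some node violates admissibility, add it to $T$ together with its path to $T$ in $F[S]$. A node that violates admissibility for $T$ also violates it for every larger tree that omits the node. By induction, $T$ therefore stays inside every admissible tree. The final tree is thus the unique smallest admissible tree. We call it the \emph{core} $T_S$. It can be computed when $S$ is created.

Let $M_S$ be the set of messages with both endpoints in $T_S$. Since dead clusters are closed, admissibility has two consequences:
\begin{itemize}
\item[(i)] If $S$ is closed, then so is $V(T_S)$.
\item[(ii)] If $S$ contains exactly one endpoint of a message, then this endpoint lies in $T_S$.
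\end{itemize}
We put
\[
Y(S)=\sum\{y_R: R\subseteq S\text{ is a cluster that meets }T_S\},
\]
where $R=S$ is included. When a closed cluster $S$ is created, we run the single-agent algorithm on the messages $M_S$ with starting node $b_S$. We cut its schedule off at the last delivery and let $A(S)$ be its length. If $M_S=\emptyset$, then $A(S)=0$.

There are at most $2n-1$ clusters, and hence $O(n)$ events. Each event time solves a linear equation with leading coefficient $1$ or $2$, so the process takes polynomial time. From now on all variables have their final values. The death rule gives
\begin{equation}\label{eq:death}
A(S)\le6\rho\,Y(S)\ \text{ if $S$ is dead},\qquad
A(S)\ge6\rho\,Y(S)\ \text{ if $S$ is closed and }y_S>0 .
\end{equation}

\begin{lemma}\label{lem:core}
Every cluster $S$ has the following properties.
\begin{itemize}
\item[(a)] If a cluster $R\subseteq S$ meets $T_S$, then $T_R\subseteq T_S$.
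\item[(b)] $\ell(T_S)\le2Y(S)$.
\item[(c)] If $S$ is closed and $y_S>0$, then $Y(S)\le f(M_S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The intersection of $T_S$ and $F[R]$ is a subtree. A node of $R$ outside it lies in a dead cluster $D$ disjoint from $T_S$. Since $R$ meets $T_S$, laminarity gives $D\subsetneq R$. So the intersection is admissible for $R$ and contains $T_R$.

(b) This is the degree argument of~\cite{GW}. Fix a time before $S$ is created, and consider the components that meet $T_S$ at this time. Each of them meets $T_S$ in a subtree, so contracting them turns $T_S$ into a tree. The component containing $b_S$ is active. No dead component is a leaf of the contracted tree, because removing it from $T_S$ would leave a smaller admissible tree. Hence the degrees of the active components sum to at most twice their number. Integrating over time and using~\eqref{eq:packing}, we get
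\[
\ell(T_S)=\sum_{R\subsetneq S}y_R\,|\delta(R)\cap E(T_S)|\le2Y(S).
\]

(c) Take a shortest plan for $M_S$ and discard its components that deliver no message of $M_S$. Append the edges of $T_S$ as moves with empty loads. The resulting plan is connected and contains $b_S$. By Lemma~\ref{lem:double}, the single-agent optimum for $M_S$ is at most $2f(M_S)+2\ell(T_S)$. With~\eqref{eq:death} and (b), this gives
\[
6\rho\,Y(S)\le A(S)\le2\rho\,f(M_S)+4\rho\,Y(S).\qedhere
\]
\end{proof}

\subsection{From Cores to Bundles}

We define a family $\cS$ of dead clusters from the top down. It contains the final components of $(V,F)$. With each $S\in\cS$, it also contains the maximal dead clusters inside $S\setminus V(T_S)$. These partition $S\setminus V(T_S)$ by admissibility. Hence the cores of the clusters in $\cS$ partition $V$. By (i), the sets $M_S$ with $S\in\cS$ partition $M$.

\begin{lemma}\label{lem:hereditary}
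If $\cS'\subseteq\cS$ and a plan $K$ delivers $\bigcup_{S\in\cS'}M_S$, then $\sum_{S\in\cS'}Y(S)\le2\ell(K)$. If $y_R=0$ for all closed clusters $R$, then the sum is at most $\ell(K)$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of clusters $R$ with $y_R>0$ for which there is an $S\in\cS'$ such that $R\subseteq S$ and $R$ meets $T_S$. By Lemma~\ref{lem:core}(a) we have $T_R\subseteq T_S$, so this $S$ is unique. Thus
\[
\sum_{S\in\cS'}Y(S)=\sum_{R\in\cR}y_R .
\]
Call $R\in\cR$ \emph{crossed} if some move of $K$ uses an edge of $\delta(R)$. By~\eqref{eq:packing}, the crossed clusters contribute at most $\ell(K)$ to the sum.

Let $R\in\cR$ be uncrossed, with $T_R\subseteq T_S$ and $S\in\cS'$. Suppose that $R$ contains exactly one endpoint of a message $i$. By (ii) this endpoint lies in $T_R\subseteq T_S$, so $i\in M_S$ by (i). Then $K$ carries $i$ across $\delta(R)$, a contradiction. So $R$ is closed, which proves the second statement of the lemma.

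Let $K_R$ be the union of the components of $K$ that meet $T_R$. These components lie inside $R$ and deliver $M_R\subseteq M_S$. By Lemma~\ref{lem:core}(c),
\begin{equation}\label{eq:local}
Y(R)\le f(M_R)\le\ell(K_R).
\end{equation}

Go through the uncrossed clusters in order of decreasing size. Select $R$ unless it is contained in an already selected cluster $R^+$ and meets $T_{R^+}$. Then the variable of every uncrossed cluster is a summand of $Y(R)$ for some selected $R$.

Now take two selected clusters $R$ and $R^+$, where $R^+$ was selected first. Either they are disjoint or $R\subseteq R^+$, and in both cases $R$ is disjoint from $T_{R^+}$. The components of $K_R$ lie inside $R$, while those of $K_{R^+}$ meet $T_{R^+}$. So $K_R$ and $K_{R^+}$ share no component. Summing~\eqref{eq:local} over the selected clusters shows that the uncrossed clusters also contribute at most $\ell(K)$.
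\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundling}]
Each $S\in\cS$ with $M_S\neq\emptyset$ gives a bundle with messages $M_S$ and node set $V(T_S)$. The route from a node $u$ walks once around $T_S$, using each edge twice. On first reaching $b_S$, the agent performs the schedule of length $A(S)$, which ends in $T_S$, and returns to $b_S$ along $T_S$. By~\eqref{eq:death} and Lemma~\ref{lem:core}(b), the length of the route is at most
\[
C_S:=A(S)+3\ell(T_S)\le(6\rho+6)\,Y(S).
\]
Lemma~\ref{lem:hereditary} now gives the first statement.

If $\kappa\ge m$, we run the same process with $A(S):=0$ for all $S$. Closed clusters then never grow. Parts (a) and (b) of Lemma~\ref{lem:core} and the second statement of Lemma~\ref{lem:hereditary} do not use the definition of $A$, so they still hold. The route walks around $T_S$ twice, first collecting all messages and then delivering them. Its length is $C_S:=4\ell(T_S)\le8Y(S)$.
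\end{proof}

\section{Coordination}\label{sec:coord}

It remains to distribute the bundles among the agents. This is a covering problem in a digraph, and we first solve it in an abstract form.

\subsection{Tree Covers for Monotone Costs}

Let $N$ be a finite set and $r\notin N$ a root. The \emph{arcs} are the pairs $(u,v)$ with $u\in N\cup\{r\}$, $v\in N$ and $u\ne v$. We are given nonnegative rational arc costs $c_1,\dots,c_k$ that are \emph{monotone}:
\[
c_1(u,v)\le c_2(u,v)\le\dots\le c_k(u,v)\qquad\text{for all distinct }u,v\in N .
\]
The arcs leaving $r$ may have arbitrary nonnegative costs. We assume neither symmetry nor the triangle inequality.

A \emph{cover} is a tuple $(H_1,\dots,H_k)$ of arc multisets such that each arc of $H_j$ can be reached from $r$ within $H_j$, and each node of $N$ is the head of some arc. Its cost is $\sum_jc_j(H_j)$. In a \emph{tree cover}, each node of $N$ is the head of exactly one arc overall. The $H_j$ are then arborescences that share only the root. In a \emph{walk cover}, each $H_j$ is a union of walks starting at $r$, counted with multiplicity. Let $W(c)$ be the least cost of a walk cover.

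\begin{lemma}\label{lem:cleanup}
Every cover can be turned, in polynomial time, into a tree cover of no larger cost.
\end{lemma}

\begin{proof}
Thin out each $H_j$ to an arborescence on the same nodes. Suppose that some $v\in N$ lies in both $H_h$ and $H_j$, where $h<j$. Delete the arc of $H_j$ that enters $v$, move the arcs below $v$ from $H_j$ to $H_h$, and thin out $H_h$ again. The moved arcs have both ends in $N$, so the cost does not increase. The number of arcs decreases, and we repeat.
\end{proof}

\begin{theorem}\label{thm:cover}
For monotone costs, a tree cover of cost at most $W(c)$ can be found in polynomial time.
\end{theorem}

\begin{proof}
Scale the costs to integers. The algorithm is recursive, and we prove its guarantee by induction along the recursion. If $N=\emptyset$, it returns the empty cover. Otherwise it performs Step~1, followed by either Step~2 or Step~3.

\medskip\noindent\emph{Step 1: Closure.}
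Replace each $c_j$ by its shortest-path distances. This does not increase $W(c)$. It preserves monotonicity, because no path between nodes of $N$ passes through $r$. A tree cover for the new costs expands to an equally expensive cover for the old costs, to which we apply Lemma~\ref{lem:cleanup}. So we may assume that each $c_j$ satisfies the triangle inequality, with the convention $c_j(v,v)=0$.

\medskip\noindent\emph{Step 2: Deletion.}
Suppose that $c_j(r,v)=0$ for some $j$ and $v$. Recurse on $N\setminus\{v\}$ and add the arc $(r,v)$ to $H_j$. Deleting $v$ does not increase $W(c)$, because walks can skip $v$.

\medskip\noindent\emph{Step 3: Subtraction.}
Otherwise, all arcs leaving $r$ have positive costs. Put $Z_j(v)=\{u\in N:c_j(u,v)=0\}$. By monotonicity,
\[
Z_1(v)\supseteq Z_2(v)\supseteq\dots\supseteq Z_k(v)\ni v .
\]
Choose $v$ so that $(|Z_1(v)|,\dots,|Z_k(v)|)$ is lexicographically smallest, and write $Z_j=Z_j(v)$.

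If $u\in Z_j$, then the triangle inequality gives $Z_h(u)\subseteq Z_h$ for all $h\le j$. By the choice of $v$, all these inclusions are equalities. In particular $v\in Z_j(u)$, that is, $c_j(v,u)=0$. It follows that
\begin{equation}\label{eq:zero}
c_j(u,u')=0\qquad\text{for all }u,u'\in Z_j .
\end{equation}

Say that an arc \emph{enters} $Z_j$ if its head is in $Z_j$ and its tail is not. Such an arc has positive $c_j$-cost: either its tail is $r$, or cost zero would put its tail into $Z_j$. Let $\theta>0$ be the least $c_j$-cost of an arc entering $Z_j$, taken over all $j$. For each $j$, obtain $c'_j$ from $c_j$ by subtracting $\theta$ on all arcs that enter $Z_j$.

The costs $c'$ are nonnegative and monotone. Indeed, for $h<j$, the inequality $c'_h\le c'_j$ could only fail on an arc that enters $Z_j$ but not $Z_h$. Such an arc has both ends in $Z_h$, so its $c'_h$-cost is $0$ by~\eqref{eq:zero}. Moreover, in every walk cover, some walk of some $H_j$ visits $v$ and therefore enters $Z_j$. Hence
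\[
W(c')\le W(c)-\theta .
\]

Recurse on $c'$ to get a tree cover $(H_1,\dots,H_k)$ of $c'$-cost at most $W(c')$. We modify it so that it pays for $\theta$ only once. Let $j$ be the smallest index such that $H_j$ contains a node of $Z_j$. This index exists because $v$ is covered. Let $z\in Z_j$ be a node of $H_j$ with no proper ancestor in $Z_j$. For every $u\in Z_j\setminus\{z\}$, replace the arc with head $u$ by $(z,u)$. Then put all arcs below $z$ into $H_j$. The path from $r$ to $z$ is untouched, so the result is again a tree cover.

The new arcs have $c'_j$-cost $0$ by~\eqref{eq:zero}. For $h<j$, the arborescence $H_h$ avoids $Z_h\supseteq Z_j$ and does not change. Every moved arc thus comes from some $H_h$ with $h\ge j$, and it has both ends in $N$. So the $c'$-cost has not increased.

Now exactly one arc of $H_j$ enters $Z_j$. For $h\ne j$, the arborescence $H_h$ avoids $Z_h$. For $h<j$ we have just seen this, and for $h>j$ it follows from $Z_h\subseteq Z_j$. The $c$-cost of the tree cover is therefore at most $W(c')+\theta\le W(c)$.

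\medskip\noindent\emph{Running time.}
All costs remain nonnegative integers and never increase. Step~2 removes a node, and Step~3 turns at least one positive value $c_j(u,u')$ into zero. Each call makes one recursive call, so there are $O(k|N|^2)$ calls.
\end{proof}

\subsection{Assigning Bundles to Agents}

An \emph{assignment} of a bundling $\cB$ gives each agent $j$ a possibly empty list $\cB_j=(B_1,\dots,B_q)$ of bundles, such that each bundle appears in exactly one list. The \emph{approach length} of agent $j$ is
\[
\Lambda_j=d(p_j,U_{B_1})+d(U_{B_1},U_{B_2})+\dots+d(U_{B_{q-1}},U_{B_q}),
\]
and $\Lambda_j=0$ if its list is empty.

\begin{lemma}\label{lem:assign}
Given a bundling, one can compute in polynomial time a schedule whose cost is at most
\begin{equation}\label{eq:assign}
\sum_{j=1}^kw_j\Bigl(2\Lambda_j+\sum_{B\in\cB_j}C_B\Bigr)
\end{equation}
for every assignment. For the trivial bundling, the schedule is direct.
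\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cover} with $N=\cB$ and
\[
c_j(r,B)=w_j\bigl(2d(p_j,U_B)+C_B\bigr),\qquad
c_j(B,B')=w_j\bigl(2d(U_B,U_{B'})+C_{B'}\bigr).
\]
These costs are monotone because $w_1\le\dots\le w_k$. Every assignment is a walk cover of cost~\eqref{eq:assign}. So it suffices to turn the tree cover $(H_1,\dots,H_k)$ into a schedule of no larger cost.

For each child $B$ of $r$ in $H_j$, agent $j$ walks to the nearest node of $U_B$, serves $B$, and walks back. To \emph{serve} $B$ from a node $u$, it follows the route of $B$ from $u$, with one side trip for each child $B'$ of $B$. The side trip starts at a node of $U_B$ nearest to $U_{B'}$. There the agent puts down its load, walks to $U_{B'}$, serves $B'$, returns, and takes up its load again. In total it spends at most $c_j(H_j)$ energy.

For the trivial bundling, we make the side trips from $s_i$ just before message $i$ is picked up, and those from $t_i$ just after it is delivered. Then no message is dropped early.
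\end{proof}

\section{Approximation Algorithm}\label{sec:approx}

For unit capacity, the trivial bundling is all we need.

\begin{theorem}\label{thm:unit}
There is a polynomial-time algorithm that computes a direct schedule whose cost is at most twice that of the best direct schedule. For $\kappa=1$ and arbitrary weights, it is a $4$-approximation algorithm for \WD.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:assign} to the trivial bundling. Consider any direct schedule, in which agent $j$ travels a distance $L_j$. Assign to $j$ the messages that it delivers, in the order of delivery. Its empty trips have total length at least $\Lambda_j$, and its loaded trips have total length at least $\frac12\sum_{B\in\cB_j}C_B$. So~\eqref{eq:assign} is at most $2\sum_jw_jL_j$.

For $\kappa=1$, apply Lemma~\ref{lem:double} to each plan $K_h$ of Lemma~\ref{lem:components}, with agent $j(h)$ starting from $p_{j(h)}$. This gives a direct schedule of cost at most $2\,\OPT$.
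\end{proof}

For larger capacities we use the hereditary property, once for each weight threshold.

\begin{lemma}\label{lem:threshold}
For an $\alpha$-hereditary bundling, the schedule of Lemma~\ref{lem:assign} costs at most $(\alpha+4)\,\OPT$.
\end{lemma}

\begin{proof}
Take the plans $K_1,\dots,K_q$ of Lemma~\ref{lem:components}. For a bundle $B$, consider the plans that deliver at least one message of $M_B$. Among them choose a plan $K_h$ with smallest $w_{j(h)}$. Assign $B$ to agent $j(h)$ and put $w(B)=w_{j(h)}$.

The plan $K_h$ contains a node of $U_B$ for each bundle $B$ assigned to $j(h)$. Order these bundles along a closed walk from $p_{j(h)}$ that uses each edge of $K_h$ twice. Then $\Lambda_{j(h)}\le2\ell(K_h)$, and so
\[
\sum_j2w_j\Lambda_j\le4\,\OPT .
\]

Fix $\tau\ge0$. If $w(B)>\tau$, then all messages of $B$ are delivered by plans $K_h$ with $w_{j(h)}>\tau$. The concatenation of these plans is again a plan. Since the bundling is $\alpha$-hereditary,
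\[
\sum_{B:\,w(B)>\tau}C_B\le\alpha\sum_{h:\,w_{j(h)}>\tau}\ell(K_h).
\]
Integrating over $\tau$ gives $\sum_Bw(B)\,C_B\le\alpha\sum_hw_{j(h)}\ell(K_h)\le\alpha\,\OPT$. Hence~\eqref{eq:assign} is at most $(\alpha+4)\,\OPT$.
\end{proof}

\begin{theorem}\label{thm:general}
For any number of agents with arbitrary weights and capacity $\kappa$, \WD{} can be approximated in polynomial time within each of the following ratios:
\begin{itemize}
\item[(a)] $12\rho+16$, given a polynomial-time $\rho$-approximation for a single agent of capacity $\kappa$;
\item[(b)] $12$, if $\kappa\ge m$;
\item[(c)] $2\kappa+4$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:threshold} to the two bundlings of Theorem~\ref{thm:bundling} and to the trivial bundling.
\end{proof}

\begin{corollary}
There is a randomized polynomial-time algorithm for \WD{} that has ratio $O(\min\{\kappa,\log n\})$ with high probability, for all weights and capacities.
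\end{corollary}

\begin{proof}
The single-agent algorithm of~\cite{CR,FRT} has expected ratio $O(\log n)$. Repeat each of the $O(n)$ calls to it $O(\log n)$ times and keep the shortest result. By Markov's inequality, all calls then achieve a ratio $\rho=O(\log n)$ with high probability. Return the better of the schedules from parts (a) and (c) of Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general}(a) shows that the approximability of \WD{} equals that of single-agent preemptive dial-a-ride up to a constant factor. The gap between the upper bound $O(\log n)$ and the lower bound $\log^{1/4-\varepsilon}n$ of~\cite{Gortz} therefore has nothing to do with the number of agents or their weights. We do not claim that our constants are optimal. In particular, it remains open whether the ratio $4$ for unit capacity can be lowered.
\end{remark}

\begin{thebibliography}{99}

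\bibitem{BCD}
A.~B\"artschi, J.~Chalopin, S.~Das, Y.~Disser, D.~Graf, J.~Hackfeld, and P.~Penna.
Energy-efficient delivery by heterogeneous mobile agents.
In \emph{STACS 2017}, LIPIcs 66, 10:1--10:14. arXiv:1610.02361.

\bibitem{BGP}
A.~B\"artschi, D.~Graf, and P.~Penna.
Truthful mechanisms for delivery with agents.
In \emph{ATMOS 2017}. arXiv:1702.07665.

\bibitem{BHM}
M.~Bateni, M.~Hajiaghayi, and D.~Marx.
Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth.
\emph{J. ACM}, 58(5), 2011.

\bibitem{Bilo}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, G.~Proietti, and M.~Rossi.
New approximation algorithms for the heterogeneous weighted delivery problem.
\emph{Theoret. Comput. Sci.}, 2022.

\bibitem{CR}
M.~Charikar and B.~Raghavachari.
The finite capacity dial-a-ride problem.
In \emph{FOCS 1998}.

\bibitem{DFPS}
S.~Dezfuli, Z.~Friggstad, I.~Post, and C.~Swamy.
Combinatorial algorithms for rooted prize-collecting walks and applications to orienteering and minimum-latency problems.
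In \emph{IPCO 2022}. arXiv:2111.07414.

\bibitem{Edmonds}
J.~Edmonds.
Optimum branchings.
\emph{J. Res. Nat. Bur. Standards}, 71B:233--240, 1967.

\bibitem{ELZ}
T.~Erlebach, K.~Luo, and W.~Zhang.
Minimizing total travel time for collaborative package delivery with heterogeneous drones.
In \emph{ESA 2026}, LIPIcs 388, article 17. The ratios quoted here are those of arXiv:2602.19535.

\bibitem{FRT}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. Syst. Sci.}, 69(3):485--497, 2004.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
A general approximation technique for constrained forest problems.
\emph{SIAM J. Comput.}, 24(2):296--317, 1995.

\bibitem{Gortz}
I.~L. G\o rtz.
Hardness of preemptive finite capacity dial-a-ride.
In \emph{APPROX 2006}, pages 200--211.

\bibitem{RRBS}
S.~Rathinam, R.~Ravi, J.~Bae, and K.~Sundar.
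Primal-dual 2-approximation algorithm for the monotonic multiple depot heterogeneous traveling salesman problem.
In \emph{SWAT 2020}, LIPIcs 162, 33:1--33:13.

\end{thebibliography}

\end{document}
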